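\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\p}{\partial}
\newcommand{\pinf}{\partial_{\infty}}
\newcommand{\nb}{\bar{\nabla}}
\newcommand{\n}{\nabla}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Hess{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[$f$-minimal graphs: a short proof]{Asymptotic Dirichlet problem for $f$-minimal graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

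\begin{abstract}
We give a short proof of the theorem of Casteras, Heinonen, and Holopainen on $f$-minimal graphs with prescribed values at infinity over a Cartan-Hadamard manifold. No smoothed barrier is constructed: solutions are compared directly with the radial extension of the boundary data, of which only the gradient is estimated. The proof needs fewer hypotheses, gives uniqueness, and replaces the decay condition on $f$ by a weaker bound with a sharp constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns entire $f$-minimal graphs over a Cartan-Hadamard manifold $M$ of dimension $n\ge2$. Let $\bar M=M\cup\pinf M$ carry the cone topology \cite{EO}. Given $f\in C^2(M\times\R)$ and $\varphi\in C(\pinf M)$, the asymptotic Dirichlet problem asks for $u\in C^2(M)\cap C(\bar M)$ such that
\begin{equation}\label{adp}
\begin{cases}
\dv\dfrac{\n u}{W}=\ang{\nb f,\nu}\quad\text{in }M,\\
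u|\pinf M=\varphi.
\end{cases}
\end{equation}
Here $W=\sqrt{1+\abs{\n u}^2}$, $\nu=(\n u,-1)/W$, and the gradient $\nb f$ is taken in the Riemannian product $M\times\R$ at the point $(x,u(x))$.

Fix $o\in M$ and write $\rho=d(o,\cdot)$ and $B_R=B(o,R)$. Throughout, $a\ge0$ and $b>0$ are smooth functions on $[0,\infty)$ such that every plane $P_x\subset T_xM$ has curvature
\begin{equation}\label{curv}
-b(\rho(x))^2\le K(P_x)\le-a(\rho(x))^2 .
\end{equation}
Let $f_a$ solve $f_a''=a^2f_a$ with $f_a(0)=0$ and $f_a'(0)=1$, and put $\lambda=f_a'/f_a$. We shall use four of the seven conditions on $a$ and $b$ in \cite{CHH}, keeping their labels. With positive constants $C_1,C_2,C_4$, they read
\begin{align}
&a(t)\ge C_1/t\quad\text{for large }t,\tag{A1}\label{A1}\\
&a(t)\le C_2\quad\text{for all }t,\tag{A2}\label{A2}\\
&b'(t)/b(t)^2\to0\quad\text{as }t\to\infty,\tag{A6}\label{A6}\\
&t^{1+C_4}b(t)/f_a'(t)\to0\quad\text{as }t\to\infty.\tag{A7}\label{A7}
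\end{align}
Our aim is a simple proof of the following result.

\begin{thm}\label{main}
Assume \eqref{curv}, \eqref{A1}, \eqref{A2}, \eqref{A6}, and \eqref{A7}. Let $f\in C^2(M\times\R)$ have the form $f(x,t)=m(x)+r(t)$, and suppose that for some $\ve>0$
\begin{equation}\label{decay}
\sup_{\p B_R\times\R}\abs{\nb f}=o\bigl(\lambda(R)R^{-1-\ve}\bigr)\quad\text{as }R\to\infty.
\end{equation}
Then \eqref{adp} has exactly one solution for each $\varphi\in C(\pinf M)$.
\end{thm}

This contains the main theorem of Casteras, Heinonen, and Holopainen \cite[Theorem 1.3]{CHH}. They prove existence under the above hypotheses together with several others: monotonicity of $b$, three growth conditions (A3)--(A5) on $b$, equality in \eqref{A1} if $b$ decreases, a normalization of $a$ and $b$ near $0$, and two pointwise bounds for $\abs{\nb f}$ on all of $M\times\R$. Their theorems on bounded domains are neither used nor reproved here.

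The hypotheses of Theorem~\ref{main} force $r$ to be constant. Indeed, $\lambda$ is positive and satisfies
\begin{equation}\label{riccati}
\lambda'=a^2-\lambda^2,
\end{equation}
so it is bounded on $[1,\infty)$ by \eqref{A2}. Hence, for each fixed $t$,
\begin{equation}\label{rconst}
\abs{r'(t)}\le\sup_{\p B_R\times\R}\abs{\nb f}\to0\quad\text{as }R\to\infty.
\end{equation}
Thus nothing is lost by taking $f=m$, and we shall deduce Theorem~\ref{main} from the next statement.

\begin{thm}\label{general}
Assume \eqref{curv}, \eqref{A6}, and \eqref{A7}. Let $f(x,t)=m(x)$, where $m\in C^2(M)$ and
\begin{equation}\label{H}
\limsup_{\rho\to\infty}\frac{\abs{\n m}+1/\rho}{\lambda(\rho)}<n-1 .
\end{equation}
Then \eqref{adp} has exactly one solution for each $\varphi\in C(\pinf M)$.
\end{thm}

Equality cannot be allowed in \eqref{H}; see Example~\ref{sharp}. On hyperbolic space, \eqref{H} does not require $\n m$ to decay. This is consistent with the obstruction of Pigola, Rigoli, and Setti \cite{PRS} discussed in \cite{CHH}, which concerns mean curvature of one sign.

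Let us recall how boundary values at infinity have been obtained before. For the Laplacian and pinched negative curvature, the problem was solved by Anderson \cite{And} and Sullivan \cite{Sul}. Anderson and Schoen \cite{AS} simplified the proof by extending the data radially and averaging over balls. Some smoothing is needed in their approach because \eqref{curv} does not control the Hessian of the radial extension. Holopainen and V\"ah\"akangas \cite{HoVa} treated unbounded curvature by averaging at the scale $1/b$; see also Ji \cite{Ji}. Their derivative estimates for the average are the long and technical part of the theory, and are quoted in \cite{CHR1}, \cite{CHH}, and \cite{CHHL}. Other approaches, in different settings, use convex sets built by iterated perturbation of spheres \cite{And,Bor,RT}, integral estimates and Moser iteration \cite{CHR2}, or Scherk type solutions \cite{BCKRT}. The survey \cite{Hei} describes this development.

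Our main step, Lemma~\ref{key}, removes the smoothing. Let $h$ be the radial extension of smooth data and $\psi$ a multiple of $\rho^{-\delta}$. If $u-h-\psi$ has a positive maximum at $p$, we replace $h$ near $p$ by a small multiple of $d(p,\cdot)^2$. The gradient bound for $h$ keeps a maximum point near $p$, and there the Laplacian comparison theorem gives a contradiction. The function $\rho^{-\delta}$ and the scale $1/b$ are taken from \cite{HoVa}. Penalizing by a squared distance is a standard device for viscosity solutions and inf-convolutions \cite{CIL,AF}. Absorbing a local perturbation by the convexity of large spheres is also the idea behind \cite{And,Bor,RT}.

From the literature we use only textbook facts: the Riemannian comparison theorems \cite{GW}, general elliptic theory \cite{GT}, and smooth approximation \cite{Hir}. Section~\ref{sec_est} proves the required a priori estimates, Section~\ref{sec_ex} solves the equation in large balls, and Section~\ref{sec_inf} contains Lemma~\ref{key} and the proofs of the two theorems.

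\section{Height and gradient estimates}\label{sec_est}

Under the hypotheses of Theorem~\ref{general} we can fix $R_0\ge1$ and $0<\delta<\min\{C_4,1/3\}$ such that
\begin{equation}\label{Hdelta}
\abs{\n m}+1/\rho<(1-3\delta)(n-1)\lambda(\rho)\quad\text{where }\rho\ge R_0 .
\end{equation}
Until the end of Subsection~\ref{subsec_key}, $m$ is any \emph{smooth} function satisfying \eqref{Hdelta}.

Subscripts denote covariant derivatives in an orthonormal frame, and repeated indices are summed. For a function $u$ put
\[
g^{ij}=\delta_{ij}-\frac{u_iu_j}{W^2},\qquad L_uv=g^{ij}v_{ij}-\ang{\n m,\n v},\qquad Q[u]=L_uu .
\]
For $f=m$, the equation in \eqref{adp} is $Q[u]=0$. If $u$ is a solution, so is $\pm u+\text{const}$. The eigenvalues of $(g^{ij})$ lie in $[W^{-2},1]$, and therefore
\begin{equation}\label{convex}
W^{-2}\Delta v\le g^{ij}v_{ij}\le\Delta v\quad\text{if $v$ is convex.}
\end{equation}

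We identify $\pinf M$ with the unit sphere $\Sph\subset T_oM$. A function on $\Sph$ is always extended to $\bar M\setminus\{o\}$ so as to be constant on rays from $o$; this preserves continuity. The function $\rho$ is convex, and the Laplacian and Rauch comparison theorems give
\begin{equation}\label{comp1}
\Delta\rho\ge(n-1)\lambda(\rho),\qquad \abs{\n h}\le\frac{\max_{\Sph}\abs{\n^{\Sph}h}}{f_a(\rho)}\quad\text{for }h\in C^\infty(\Sph).
\end{equation}
For $p\in M$ and $d=d(p,\cdot)$, the function $d^2$ is smooth and convex. If $K\ge-\beta^2$ in $B(p,s)$, then Laplacian comparison and the inequality $x\coth x\le1+x$ give
\begin{equation}\label{comp2}
\Delta d^2\le2n(1+\beta s)\quad\text{in }B(p,s).
\end{equation}

\subsection{Height estimate}
The coefficients of $Q$ depend only on $x$ and $\n u$. Hence the comparison principle \cite[Theorem 10.1]{GT} holds: if $\Omega$ is a bounded domain, $u,v\in C^2(\Omega)\cap C(\bar\Omega)$, $Q[u]\ge Q[v]$ in $\Omega$, and $u\le v$ on $\p\Omega$, then $u\le v$ in $\Omega$. Comparing a solution $u$ with constants, we get
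\begin{equation}\label{height}
\max_{\bar\Omega}\abs u=\max_{\p\Omega}\abs u .
\end{equation}

\subsection{Boundary gradient estimate}
On large balls a linear barrier is enough.

\begin{lem}\label{bdry}
Let $k\ge R_0+1$, $h\in C^\infty(\Sph)$, and $\tau\in[0,1]$. If $u\in C^2(\bar B_k)$ solves $Q[u]=0$ with $u=\tau h$ on $\p B_k$, then $\abs{\n u}$ is bounded on $\p B_k$ by a constant independent of $u$ and $\tau$.
\end{lem}

\begin{proof}
In the annulus $k-1\le\rho\le k$ let $v=\tau h+A(k-\rho)$, with $A\ge1$. There $\Delta\rho-\abs{\n m}\ge1/k$ by \eqref{Hdelta} and \eqref{comp1}. Since $\ang{\n h,\n\rho}=0$ and $\Hess\rho(\n\rho,\cdot)=0$,
\[
Q[v]=\tau L_vh-A\bigl(\Delta\rho-\ang{\n m,\n\rho}\bigr)+\frac{A\tau^2\Hess\rho(\n h,\n h)}{1+A^2+\tau^2\abs{\n h}^2}\le C-\frac Ak,
\]
where $C$ is independent of $A$ and $\tau$. Fix $A\ge\max\{1,Ck,2\max\abs h\}$. Then $Q[v]\le0$, and $u\le v$ on both boundary spheres by \eqref{height}. Thus $u\le v$ in the annulus. Arguing likewise with $-u$ and $-h$ gives $\abs{u-\tau h}\le A(k-\rho)$, so $\abs{\n u}\le A+\abs{\n h}$ on $\p B_k$.
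\end{proof}

\subsection{Interior gradient estimate}
We use Korevaar's method \cite{Kor} in the form based on the Jacobi equation for $1/W$; compare \cite{Spr}. Let $u$ be a $C^3$ solution and $X=\n u/W$. Then $W_i=X_ku_{ki}$ and $X_{i;j}=g^{ik}u_{kj}/W$, so the Ricci identity yields
\[
g^{ij}W_{ij}=W^{-1}g^{ij}g^{kl}u_{ki}u_{lj}+g^{ij}u_{ijk}X_k+W\Ric(X,X).
\]
The first term on the right is non-negative. Differentiating the equation $(\delta_{ij}-X_iX_j)u_{ij}=m_iu_i$ along $X$, we find for the second
\[
g^{ij}u_{ijk}X_k=2W^{-1}g^{ij}W_iW_j+\ang{\n m,\n W}+W\Hess m(X,X).
\]
Consequently
\begin{equation}\label{jacobi}
L_u\frac1W=-\frac{L_uW}{W^2}+\frac{2g^{ij}W_iW_j}{W^3}\le-\frac{(\Ric+\Hess m)(X,X)}{W}.
\end{equation}

\begin{lem}\label{grad}
Let $u\in C^3(B_k)\cap C^1(\bar B_k)$ solve $Q[u]=0$ with $\abs u\le S$. Let $0<R\le k$ and $R'=\sqrt{R^2+2S+1}$. Then
\[
\max_{\bar B_R}W\le C\Bigl(1+\sup_{\p B_k\cap B_{R'}}W\Bigr),
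\]
where the supremum is read as $0$ if $k\ge R'$. The constant $C$ depends only on $M$, $R$, $S$, and an upper bound for $\norm m_{C^2(B_{R'})}$.
\end{lem}

\begin{proof}
Choose $N\ge1$ with $\Ric+\Hess m\ge-N$ and $\Delta\rho^2+2\rho\abs{\n m}\le N$ in $B_{R'}$. Put
\[
\phi=u+S+1+R^2-\rho^2,\qquad A=9N,\qquad\eta=e^{A\phi}-1 .
\]
Then $\eta\ge1$ in $\bar B_R$, and $\phi\le R'^2-\rho^2$. So the maximum $\mu$ of $\eta W$ on $\bar B_k$ is positive, it is attained at a point $p\in B_{R'}$, and
\[
\max_{\bar B_R}W\le\mu\le e^{AR'^2}W(p).
\]
If $p\in\p B_k$, this is the claim. Otherwise $\eta-\mu/W$ has an interior maximum, equal to $0$, at $p$. By \eqref{convex}, $L_u\phi=-L_u\rho^2\ge-N$ at $p$. With \eqref{jacobi} we obtain there
\[
e^{A\phi}\Bigl(\frac{A^2\abs{\n\phi}^2}{W^2}-AN\Bigr)\le L_u\eta\le\mu L_u\frac1W\le\frac{N\mu}{W}=N\eta\le Ne^{A\phi}.
\]
Hence $\abs{\n\phi}^2/W^2\le N(A+1)/A^2<1/4$ at $p$. Since $W\le1+\abs{\n\phi}+2\rho$, it follows that $W(p)\le2+4R'$.
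\end{proof}

\section{Existence of $f$-minimal graphs over large balls}\label{sec_ex}

In normal coordinates at $o$, the ball $B_k$ is Euclidean and $Q$ is a quasilinear elliptic operator with smooth coefficients. Solutions of class $C^2$ are smooth in the interior \cite[Theorem 6.17]{GT}. By the Ladyzhenskaya-Ural'tseva estimates \cite[Theorems 13.6 and 13.7]{GT}, a $C^1$ bound for solutions implies a $C^{1,\alpha}$ bound for some $\alpha\in(0,1)$. This holds on compact subsets, and up to the boundary if the boundary values are bounded in $C^2$. The bound and $\alpha$ depend on $m$ only through a bound for $\abs{\n m}$ in the ball considered.

\begin{lem}\label{balls}
For $k\ge R_0+1$ and $h\in C^\infty(\Sph)$ there is $u\in C^\infty(B_k)\cap C^2(\bar B_k)$ with $Q[u]=0$ in $B_k$ and $u=h$ on $\p B_k$.
\end{lem}

\begin{proof}
Consider all solutions $u\in C^2(\bar B_k)$ with boundary values $\tau h$, $0\le\tau\le1$. By \eqref{height}, Lemma~\ref{bdry}, and Lemma~\ref{grad} with $R=k$, they are bounded in $C^1(\bar B_k)$, and hence in some $C^{1,\alpha}(\bar B_k)$.

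For $v\in C^{1,\alpha}(\bar B_k)$ let $\mathcal Tv\in C^{2,\alpha}(\bar B_k)$ solve the linear equation $L_v(\mathcal Tv)=0$ with boundary values $h$. By Schauder theory \cite[Theorems 6.6 and 6.14]{GT}, $\mathcal T$ is a continuous compact map of $C^{1,\alpha}(\bar B_k)$ into itself. If $u=\tau\mathcal Tu$ with $\tau\in[0,1]$, then $u$ belongs to the bounded family above. So $\mathcal T$ has a fixed point by the Leray-Schauder theorem \cite[Theorem 11.3]{GT}.
\end{proof}

\section{Dirichlet problem at infinity}\label{sec_inf}

\subsection{Comparison with the radial extension}\label{subsec_key}
We first check that $b$ and $f_a$ change by bounded factors over distances of order $1/b$.

\begin{lem}\label{scale}
There are constants $T,c>0$ such that, if $t\ge T$ and $s=1/b(t)$, then $s\le t/2$ and
\[
2/3\le sb\le2,\qquad s\lambda\le c,\qquad f_a\le e^{2c}f_a(t-s)\qquad\text{on }[t-s,t+s].
\]
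\end{lem}

\begin{proof}
Condition \eqref{A6} says that $(1/b)'\to0$. Choose $t_0>0$ so that $\abs{(1/b)'(t)}\le1/2$ and $1/b(t)\le t/2$ for $t\ge t_0$, and let $T=2t_0$. For $t\ge T$ we get $s/2\le1/b\le3s/2$ on $[t-s,t+s]$, which is the first estimate.

Take $c_0\ge2$ with $\lambda(t_0)<c_0b(t_0)$. At any point of $[t_0,\infty)$ where $\lambda=c_0b$, equation \eqref{riccati} and $a\le b$ would give
\[
(\lambda-c_0b)'\le b^2(1-c_0^2+c_0/2)<0 .
\]
Hence $\lambda<c_0b$ on $[t_0,\infty)$, and the second estimate holds with $c=2c_0$. The third follows by integrating $(\log f_a)'=\lambda$.
\end{proof}

\begin{lem}\label{key}
Let $S\ge1$ and $h\in C^\infty(\Sph)$ with $\abs h\le S$. There is $R>0$, independent of $k$ and of the function $m$ in \eqref{Hdelta}, with the following property. If $u\in C^2(\bar B_k)$ solves $Q[u]=0$, $u\le S$ in $B_k$, and $u\le h$ on $\p B_k$, then
\[
u\le h+\psi\quad\text{in }\bar B_k\setminus\{o\},\qquad\text{where }\psi=2S(R/\rho)^\delta .
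\]
\end{lem}

\begin{proof}
Let $R\ge\max\{T,2R_0\}$. The constants $C$ below, and the meaning of ``$R$ large'', depend only on $n,a,b,C_4,\delta,h$, and $S$.

Suppose that $z=u-h-\psi$ is positive somewhere. As $z\le0$ where $\rho\le R$, it has a positive maximum at a point $p$ with $t=\rho(p)>R$. Put
\[
s=\frac1{b(t)},\qquad D=\bar B(p,s),\qquad\ell=\frac{1+\max_{\Sph}\abs{\n^{\Sph}h}}{f_a(t-s)} .
\]
In $D$ we have $\rho\ge t/2\ge\max\{s,R/2\}$, and hence $\rho^{-\delta}\le\psi\le4S$. Also $\abs{\n h}\le\ell$ in $D$ by \eqref{comp1}. Lemma~\ref{scale}, the inequality $f_a(\rho)\ge\rho$, and \eqref{A7} show that throughout $D$
\begin{equation}\label{small}
\ell\le\frac CR,\qquad\frac\ell s\le C\frac{b(\rho)}{f_a(\rho)}\le C\lambda(\rho)\rho^{-1-C_4}.
\end{equation}
Multiplying the last estimate by $s^2$, and using $s\lambda(\rho)\le c$ and $s\le\rho$, we get for $R$ large
\begin{equation}\label{osc}
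\ell s\le C\rho^{-C_4}<\psi\quad\text{in }D.
\end{equation}

Now we replace $h$ by
\[
w=\frac{2\ell}{s}\,d(p,\cdot)^2 .
\]
Let $q$ be a maximum point of $u-\psi-w=z+h-w$ on $D\cap\bar B_k$. Comparing the values at $q$ and $p$, and using $\abs{h(q)-h(p)}\le\ell s$, we obtain
\[
z(q)\ge z(p)+w(q)-\ell s .
\]
Since $z(q)\le z(p)$, this gives $w(q)\le\ell s$, so $q\notin\p D$. By \eqref{osc} it also gives $z(q)>-\psi(q)$, that is, $u(q)>h(q)$, so $q\notin\p B_k$. Thus $q$ is an interior maximum point, and
\begin{equation}\label{touch}
\n u=\n\psi+\n w,\qquad0=L_uu\le L_u\psi+L_uw\qquad\text{at }q.
\end{equation}

We estimate the last two terms at $q$. By \eqref{small} and \eqref{touch}, $\abs{\n u}\le\delta\psi/\rho+4\ell\le C/R$, so $W^{-2}\ge1-\delta$ for $R$ large. We have
\[
\n\psi=-\frac{\delta\psi}\rho\n\rho,\qquad\Hess\psi=\frac{\delta\psi}\rho\Bigl(\frac{1+\delta}\rho\,d\rho\otimes d\rho-\Hess\rho\Bigr).
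\]
Therefore \eqref{convex}, \eqref{comp1}, and \eqref{Hdelta} yield
\begin{align*}
L_u\psi&\le\frac{\delta\psi}\rho\Bigl(\frac{1+\delta}\rho+\abs{\n m}-(1-\delta)\Delta\rho\Bigr)\\
&\le\frac{\delta\psi}\rho(n-1)\lambda(\rho)\bigl((1+\delta)(1-3\delta)-(1-\delta)\bigr)
\le-\delta^2\lambda(\rho)\rho^{-1-\delta}.
\end{align*}
By Lemma~\ref{scale} and \eqref{Hdelta}, $K\ge-(2/s)^2$ and $\abs{\n m}\le(n-1)c/s$ in $D$. So \eqref{convex}, \eqref{comp2}, and \eqref{small} yield
\[
L_uw\le\Delta w+\abs{\n m}\abs{\n w}\le\bigl(12n+4(n-1)c\bigr)\frac\ell s\le C\lambda(\rho)\rho^{-1-C_4}.
\]
Inserting both estimates in \eqref{touch}, we find $\delta^2\le C\rho(q)^{\delta-C_4}\le C(R/2)^{\delta-C_4}$. Since $\delta<C_4$, this is false for $R$ large.
\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
Let $S=1+\max\abs\varphi$. For each integer $k\ge R_0+1$ choose $\varphi_k\in C^\infty(\Sph)$ with $\abs{\varphi_k-\varphi}\le1/k$. Choose also $m_k\in C^\infty(M)$ satisfying \eqref{Hdelta} and $\norm{m_k-m}_{C^2(M)}\le1/k$. This is possible because \eqref{Hdelta} is a strict inequality on a closed set, and smooth functions are dense in the strong $C^2$ topology \cite[Chapter 2]{Hir}.

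By Lemma~\ref{balls}, the equation with weight $m_k$ has a solution $u_k$ in $B_k$ with boundary values $\varphi_k$, and $\abs{u_k}\le S$ by \eqref{height}. On each fixed ball, Lemma~\ref{grad} bounds $\n u_k$ uniformly for large $k$. The interior $C^{1,\alpha}$ estimate and the interior Schauder estimate \cite[Corollary 6.3]{GT} then give uniform $C^{2,\alpha}$ bounds on smaller balls. Hence a subsequence converges in $C^2_{\rm loc}(M)$ to a solution $u$ of the equation with weight $m$.

Fix $j\ge R_0+1$. For $k\ge j$ we have $\abs{\varphi_k-\varphi_j}\le2/j$, so Lemma~\ref{key} applies to the solutions $\pm u_k-2/j$ with $h=\pm\varphi_j$. It gives $\abs{u_k-\varphi_j}\le2/j+A_j\rho^{-\delta}$, with $A_j$ independent of $k$. In the limit,
\[
\abs{u-\varphi}\le3/j+A_j\rho^{-\delta}\quad\text{in }M\setminus\{o\}.
\]
As $j$ is arbitrary, $u-\varphi\to0$ uniformly as $\rho\to\infty$. The radial extension of $\varphi$ is continuous on $\bar M\setminus\{o\}$, so $u$ solves \eqref{adp}.

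If $v$ is another solution, then $\ve_k=\max_{\p B_k}\abs{u-v}\to0$ by the compactness of $\bar M$. Comparing $u$ with $v\pm\ve_k$ in $B_k$ and letting $k\to\infty$ gives $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rconst} we may take $f=m$, and $\abs{\n m}/\lambda(\rho)\to0$ by \eqref{decay}. As $n\ge2$, condition \eqref{H} will follow once we show that $y(t)=t\lambda(t)$ has $\liminf_{t\to\infty}y(t)>1$. Define $y_0>1$ by $y_0^2-y_0=C_1^2/2$. For large $t$, \eqref{riccati} and \eqref{A1} give
\[
ty'=t^2a^2+y-y^2\ge C_1^2/2\quad\text{whenever }0<y\le y_0 .
\]
Since $\int^\infty dt/t=\infty$, we have $y\ge y_0$ from some point on. So Theorem~\ref{general} applies.
\end{proof}

We finish by showing that the constant in \eqref{H} is sharp.

\begin{exa}\label{sharp}
Let $M=\mathbb H^n$, $a=b=1$, and $m=\theta\log\cosh\rho$ with $\theta\ge0$. Conditions \eqref{A6} and \eqref{A7} hold, and the left side of \eqref{H} equals $\theta$. So \eqref{adp} is solvable for all data if $\theta<n-1$.

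If $\theta=n-1$, then $\int_{B_R}e^{-m}\le CR$. Let $u$ be a bounded entire solution, so that $\dv(e^{-m}\n u/W)=0$. Test this equation with $\zeta^2u$, where $\zeta$ is supported in $B_{2R}$, equals $1$ on $B_R$, and has $\abs{\n\zeta}\le2/R$. The Cauchy-Schwarz inequality gives
\[
\int_{B_R}\frac{\abs{\n u}^2}{W}e^{-m}\le4\int_Mu^2\abs{\n\zeta}^2e^{-m}\le\frac CR .
\]
Thus $u$ is constant, and \eqref{adp} has no solution for non-constant $\varphi$.
\end{exa}

\end{document}
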